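\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}[definition]{Example}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\rk}{\operatorname{Rk}}
\newcommand{\wt}{\operatorname{wt}_{SR}}
\newcommand{\dsr}{\operatorname{d}_{SR}}

\begin{document}
\title{Multilevel and Elliptic Sum-Rank BCH Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two families of linear codes are constructed that have less redundancy than sum-rank BCH codes with the same prescribed distance $\delta$. The first is obtained by splitting each matrix into semilinear components over an intermediate field. For $\ell<q^s$ blocks of size $m\times m$ over $\F_q$, with $s$ dividing $m$, the redundancy is lowered from $ms(\delta-1)$ to $m(1+\frac12+\cdots+\frac1s)(\delta-1)$, and a decoder up to half the prescribed distance is given. The second family concerns binary $2\times2$ matrices and is obtained from the Fermat cubic. Its redundancy is at most $\frac89\delta(\log_2\ell+7)$. For fixed $\delta$, the factor $\frac89$ replaces $\frac32$ for sum-rank BCH codes and $\frac{15}{16}$ for the best previously known codes. For every $\delta\geq7$ and large $\ell$, these codes are shown to be larger than all cyclic-skew-cyclic codes. For every $\delta\geq20$, their redundancy coefficient is smaller than that of all previously known codes, linear or not.
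\end{abstract}

\section{Introduction}\label{sec intro}

\IEEEPARstart{T}{he} sum-rank weight of a list of $\ell$ matrices in $\F_q^{m\times m}$ is the sum of their ranks. It measures errors in multishot network coding \cite{multishot,secure}. Linearized Reed-Solomon codes \cite{linearizedRS} are optimal for this metric, but they require $\ell<q$. Over small fields, one asks how small the \textit{redundancy}
$$ r(\C)=m^2\ell-\log_q|\C| $$
can be for a code $\C$ with many blocks and minimum sum-rank distance at least $\delta$.

Mart\'inez-Pe\~nas \cite{srbch} introduced cyclic-skew-cyclic (CSC) codes and sum-rank BCH codes for this purpose. If $\ell$ divides $q^s-1$ and is coprime with $m$, his main result \cite[Ths. 7 and 9]{srbch} gives $\F_{q^m}$-linear CSC codes with distance at least $\delta$ and
\begin{equation}\label{eq source}
r(\C)\leq m\sum_i\min\{md_i,\,sk_i\}\leq ms(\delta-1).
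\end{equation}
Here $d_i$ is the size of the $i$th $q^m$-cyclotomic set modulo $\ell$, and $k_i$ is the number of the $\delta-1$ consecutive exponents defining the code that fall in that set. The second inequality is an equality if $s$ divides $m$ and $\delta-1\leq\ell$.

The leading example in \cite{srbch} is that of binary $2\times2$ matrices. In that case, with $\delta$ fixed and $\ell\to\infty$, we say that a family of codes has \textit{redundancy coefficient} $\kappa$ if $r(\C)\leq(\kappa+o(1))\log_2\ell$. With the exponents $0,1,\ldots,\delta-2$, the first bound in (\ref{eq source}) gives the coefficient $2\lceil3(\delta-2)/4\rceil$.

In this work, we improve (\ref{eq source}) and its successors in both regimes, namely for large matrices and for long lists of binary $2\times2$ matrices.

\subsection{Similar Codes in the Literature}\label{subsec similar}

Hartmann-Tzeng and Roos bounds for CSC codes were given in \cite{alfarano}. Chen \cite{chen} placed $m$ Hamming-metric codes over $\F_{q^m}$ on the coefficients of a linearized polynomial; see also \cite{cqc,cdcx}. His construction is related to the multilevel codes of \cite{multishot}. With MDS components, its redundancy is $m\sum_{u=1}^m\lfloor(\delta-1)/u\rfloor$. With quaternary BCH components and $q=m=2$, its coefficient is about $9\delta/8$.

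Lao, Chen, Ling and Chen \cite{concatenated} concatenate a Hamming-metric outer code with a sum-rank inner code. The simplest instance regards each matrix as one symbol of $\F_{q^{m^2}}$. To the best of our knowledge, this instance gives the smallest known coefficients for $q=m=2$ and $\delta\geq7$. They are
\begin{equation}\label{eq known}
\left\lceil\tfrac{15}{16}(\delta-2)\right\rceil\qquad\textrm{and}\qquad\delta-3.
\end{equation}
The first comes from extended BCH codes over $\F_{16}$ \cite[Eq. (3)]{yd}. The second comes from the recent nonlinear codes of Yekhanin \cite{yekhanin}. The Gilbert-Varshamov argument for linear codes gives $\delta-2$.

Our first construction extends Chen's by allowing outer codes that are themselves sum-rank codes. Its decoder adapts Forney's generalized minimum distance decoding \cite{forney} to row and column erasures \cite{hbp}. Our second construction uses the description of binary $2\times2$ matrices by pairs in $\F_4^2$ from \cite{cqc}. It also uses the classical fact that squares give redundant checks for binary Goppa codes on curves; see \cite{wirtz}.

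\subsection{Main Results}\label{subsec main}

In Theorem \ref{th multilevel}, we show that if $s$ divides $m$ and $\ell<q^s$, then there is an explicit $\F_{q^m}$-linear code with distance at least $\delta$ and
$$ r(\C)\leq m\sum_{u=1}^{s}\left\lfloor\frac{\delta-1}{u}\right\rfloor\leq m(1+\ln s)(\delta-1). $$
Thus the factor $s$ in (\ref{eq source}) becomes $1+\ln s$, and the terms $u>s$ of Chen's bound disappear. For $s\leq3$ and large $m$, these codes also beat the Gilbert-Varshamov bound. Corollary \ref{cor all} treats arbitrary parameters, and Theorem \ref{th decoding} gives the decoder.

In Theorem \ref{th elliptic}, we take $q=m=2$. For every $\delta\geq7$ and every $\ell$, we obtain an explicit $\F_4$-linear code with distance at least $\delta$ and
$$ r(\C)\leq\kappa(\delta)(\log_2\ell+7),\qquad\textrm{where}\quad\kappa(\delta)\leq\min\left\{\delta-3,\ \frac{8\delta-5}{9}\right\}. $$
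The coefficient $\kappa(\delta)$ never exceeds either number in (\ref{eq known}). It is smaller than both for $\delta=12,14,16,17,18$ and for all $\delta\geq20$. It is smaller than the best known coefficient for linear codes for all $\delta\geq7$ except $\delta=19$. By Proposition \ref{prop csc}, no family of CSC codes attains it.

Neither family attains the sphere-packing bound. The remaining gaps are listed in Section \ref{sec conclusion}.

\subsection{Organization}

Section \ref{sec prelim} fixes notation and recalls linearized Reed-Solomon codes. Section \ref{sec multilevel} constructs and decodes the multilevel codes. Section \ref{sec elliptic} does the same for the elliptic codes. Section \ref{sec conclusion} lists open problems, and Appendix \ref{app tables} contains tables.

\section{Preliminaries and General Setting}\label{sec prelim}

\subsection{The Sum-Rank Metric}

We write $\F=\F_{q^m}$. Our $q$ is the $q_0$ of \cite{srbch}. Let $K\subseteq\F$ be a subfield and let $N=[\F:K]$. Once a basis of $\F$ over $K$ is fixed, a vector $c\in\F^N$ is represented by the matrix in $K^{N\times N}$ whose columns are the coordinates of its entries. We denote the rank of this matrix by $\rk_K(c)$.

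\begin{definition}[\textbf{Sum-Rank Metric \cite{multishot}}]
The sum-rank weight over $K$ of $\bc=(c^{(1)},\ldots,c^{(\ell)})\in(\F^N)^\ell$ is $\sum_i\rk_K(c^{(i)})$. The minimum distance of a linear code is the least weight of a non-zero codeword, and it is infinite for the zero code. For $K=\F_q$ and $N=m$, we write $\wt(\bc)$ and $\dsr(\C)$.
\end{definition}

There are at least $q^{2m-2}$ matrices of rank one in $\F_q^{m\times m}$. Hence, if $\dsr(\C)\geq2t+1$ and $1\leq t\leq\ell$, the sphere-packing bound gives
\begin{equation}\label{eq sphere}
r(\C)\geq t\left(2m-2+\log_q(\ell/t)\right).
\end{equation}

\subsection{Linearized Reed-Solomon Codes}\label{subsec lrs}

Let $\sigma(\xi)=\xi^{|K|}$, assume that $\ell<|K|$, and choose $a_1,\ldots,a_\ell\in\F^*$ with distinct norms over $K$. A skew polynomial $f=\sum_jf_jz^j\in\F[z;\sigma]$ defines $K$-linear maps $f^{(i)}=\sum_jf_j\mathcal D_i^j$ on $\F$, where $\mathcal D_i(\xi)=\sigma(\xi)a_i$. They satisfy $(gf)^{(i)}=g^{(i)}\circ f^{(i)}$.

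Fix $K$-subspaces $W_i\subseteq\F$ of total dimension $n$. The \textit{linearized Reed-Solomon code} of dimension $k\leq n$ consists of the values of $f^{(i)}$ on a basis of $W_i$, for all $f$ of degree less than $k$. Its minimum sum-rank distance over $K$ is $n-k+1$ \cite[Th. 4]{linearizedRS}. It can be decoded up to half this distance in polynomial time \cite[Sec. V]{secure}. Unless stated otherwise, $W_i=\F$ for all $i$.

The next lemma is essentially in \cite{hbp}. We include a proof of the form that we need.

\begin{lemma}\label{lemma erasures}
Consider a linearized Reed-Solomon code of minimum distance $d$. Assume that the error in block $i$ is a sum of three matrices: one with columns in a known space of dimension $\alpha_i$, one with rows in a known space of dimension $\beta_i$, and one of rank at most $\tau_i$. If $\sum_i(2\tau_i+\alpha_i+\beta_i)<d$, then the codeword can be recovered in polynomial time.
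\end{lemma}
\begin{proof}
Put $\alpha=\sum_i\alpha_i$ and $\beta=\sum_i\beta_i$. Solving $\alpha$ linear equations, find $g\neq0$ of degree at most $\alpha$ such that $g^{(i)}$ vanishes on the $i$th column space, for all $i$. Restrict the $i$th received map to the common kernel $W_i$ of the known rows, and compose it with $g^{(i)}$. If $f$ was sent, we obtain the evaluation of $gf$ plus an error of weight at most $\sum_i\tau_i$. The corresponding code has length $N\ell-\beta$ and dimension $k+\alpha$, hence distance $d-\alpha-\beta>2\sum_i\tau_i$. We may therefore recover $gf$, and then $f$.
\end{proof}

\section{Multilevel Sum-Rank BCH Codes}\label{sec multilevel}

In this section, $e$ is a divisor of $m$, $N=m/e$ and $K=\F_{q^e}$. We fix a basis $\theta_0,\ldots,\theta_{e-1}$ of $K$ over $\F_q$ and a basis $\gamma_1,\ldots,\gamma_N$ of $\F$ over $K$.

\subsection{Semilinear Components}\label{subsec components}

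\begin{definition}[\textbf{Semilinear Components}]
Write a block $c\in\F^m$ as $(c_0,\ldots,c_{e-1})$ with $c_j\in\F^N$. Its $u$th component is
$$ \pi_u(c)=\sum_{j=0}^{e-1}\theta_j^{q^u}c_j\in\F^N,\qquad u=0,1,\ldots,e-1. $$
We apply $\pi_u$ to words in $(\F^m)^\ell$ block by block.
\end{definition}

The Moore matrix $\Theta=(\theta_j^{q^u})_{u,j}$ is invertible, so $(\pi_0,\ldots,\pi_{e-1})$ is an $\F$-linear bijection.

In the basis $(\theta_i\gamma_k)$, the matrix of $c$ over $\F_q$ is an $e\times e$ array $C=(C_{i,j})$ of $N\times N$ matrices, and the matrix of $c_j$ over $K$ is $\sum_i\theta_iC_{i,j}$. For $r,r'\in\mathbb Z$, define
$$ M_{r,r'}=\sum_{i,j}\theta_i^{q^r}\theta_j^{q^{r'}}C_{i,j}\in K^{N\times N}. $$
These matrices have the following three properties.
\begin{enumerate}
\item $M_{0,u}$ is the matrix of $\pi_u(c)$ over $K$, for $0\leq u<e$.
\item $M_{r+1,r'+1}$ is obtained by raising the entries of $M_{r,r'}$ to the $q$th power.
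\item The infinite block matrix $(M_{r,r'})$ has rank $\rk_{\F_q}(c)$. Indeed, it has period $e$ in both indices, and one period equals $(\Theta\otimes I_N)\,C\,(\Theta\otimes I_N)^T$.
\end{enumerate}

\begin{lemma}\label{lemma triangular}
If $\pi_0(c)=\cdots=\pi_{u-1}(c)=0$, then $\rk_{\F_q}(c)\geq(u+1)\rk_K(\pi_u(c))$.
\end{lemma}
\begin{proof}
Consider the blocks $M_{r,r'}$ with $0\leq r\leq u\leq r'\leq2u$. By properties 1 and 2, they vanish when $r'-r<u$ and have rank $\rk_K(\pi_u(c))$ when $r'-r=u$. They thus form a block triangular matrix of rank at least $(u+1)\rk_K(\pi_u(c))$. Property 3 finishes the proof.
\end{proof}

\subsection{The Multilevel Bound}

\begin{theorem}[\textbf{Multilevel bound}]\label{th bound}
For $u=0,\ldots,e-1$, let $\C_u\subseteq(\F^N)^\ell$ be an $\F$-linear code of minimum sum-rank distance $d_u$ over $K$. Then
\begin{equation}\label{eq multilevel}
\C=\{\bc\in(\F^m)^\ell\mid\pi_u(\bc)\in\C_u\textrm{ for all }u\}
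\end{equation}
is $\F$-linear, has dimension $\sum_u\dim_\F(\C_u)$, and satisfies $\dsr(\C)\geq\min_u(u+1)d_u$.
\end{theorem}
\begin{proof}
Linearity and dimension follow from the bijectivity of $(\pi_0,\ldots,\pi_{e-1})$. Given a non-zero $\bc\in\C$, take the least $u$ with $\pi_u(\bc)\neq0$, and add the inequality of Lemma \ref{lemma triangular} over the blocks.
\end{proof}

For $e=m$, the $\C_u$ are Hamming-metric codes and we recover \cite[Th. 2.1]{chen}. The gain comes from taking $e$ only as large as the number of blocks requires.

\begin{theorem}\label{th multilevel}
Let $\delta\geq2$.
\begin{enumerate}
\item If $s$ divides $m$ and $\ell<q^s$, there is an explicit $\F$-linear code $\C$ with $\dsr(\C)\geq\delta$ and
$$ \dim_\F(\C)\geq m\ell-\sum_{u=1}^s\left\lfloor\frac{\delta-1}{u}\right\rfloor. $$
\item Let $s$ be arbitrary and let $e=\gcd(m,s)$. If $\ell$ divides $q^s-1$ and is coprime with $m$, there is an explicit $\F$-linear code $\C$, invariant under cyclic shifts of the blocks, with $\dsr(\C)\geq\delta$ and
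$$ \dim_\F(\C)\geq m\ell-\frac se\sum_{u=1}^e\left\lfloor\frac{\delta-1}{u}\right\rfloor. $$
\end{enumerate}
\end{theorem}
\begin{proof}
Put $\delta_u=\lceil\delta/(u+1)\rceil$, so that $\delta_u-1=\lfloor(\delta-1)/(u+1)\rfloor$. We apply Theorem \ref{th bound} with $d_u\geq\delta_u$. Let $\C_u$ be the whole space if $\delta_u=1$, and the zero code if $\delta_u>N\ell$.

For item 1, take $e=s$, and let each remaining $\C_u$ be a linearized Reed-Solomon code of codimension $\delta_u-1$.

For item 2, let each remaining $\C_u$ be a sum-rank BCH code for the extension $K\subseteq\F$ with prescribed distance $\delta_u$. By (\ref{eq source}), applied with $(q^e,N,s/e)$ in place of $(q,m,s)$, its codimension over $\F$ is at most $(s/e)(\delta_u-1)$. The $\C_u$ are invariant under cyclic shifts of the blocks, and hence so is $\C$.
\end{proof}

We call these codes \textit{multilevel sum-rank BCH codes}. For $e=1$, item 2 gives back the codes of \cite{srbch}.

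Item 1 can beat non-constructive bounds. If $q$, $\ell$ and $\delta$ are fixed and $m\to\infty$, a ball of radius $\delta-1$ has $q^{2m(\delta-1)+O(1)}$ elements. The Gilbert-Varshamov argument therefore gives redundancy $2m(\delta-1)+O(1)$, or $m$ less in its $\F$-linear form. Item 1 gives at most $\frac32m(\delta-1)$ for $s=2$ and at most $\frac{11}6m(\delta-1)$ for $s=3$. These values are smaller for $\delta\geq8$.

\subsection{Arbitrary Parameters}

\begin{corollary}\label{cor all}
Let $q$, $m$, $\ell$ and $\delta$ be arbitrary, and let $s=\lceil\log_q(\ell+1)\rceil$. There is an explicit $\F_q$-linear code $\C$ with $\dsr(\C)\geq\delta$ and
$$ r(\C)\leq(\delta-1)\big(s+m(4+\ln\min\{m,s\})\big). $$
\end{corollary}
\begin{proof}
Assume first that $s\leq m$. Put $N=\lfloor m/s\rfloor$, $e=\lceil m/N\rceil$ and $m'=eN$. Then $s\leq e\leq2s$ and $m\leq m'\leq m(1+1/s)$. Apply item 1 of Theorem \ref{th multilevel} to $m'\times m'$ matrices, with $e$ in place of $s$. Keep the codewords whose matrices vanish outside a fixed $m\times m$ corner. This does not increase the codimension over $\F_q$, which is at most
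$$ (\delta-1)\,m(1+1/s)(1+\ln2s)\leq(\delta-1)\,m(4+\ln s). $$

For $s>m$, we use the multilevel method of \cite{multishot}. Take $e=m$ and $g=\lceil s/m\rceil$. For $0\leq v<m/g$, regard $(\pi_{vg}(c),\ldots,\pi_{vg+g-1}(c))$ as one element of $\F_{q^{gm}}$, padding the last tuple with zeros. Require the $v$th sequence of $\ell$ such elements to lie in a Reed-Solomon code with $\lfloor(\delta-1)/(vg+1)\rfloor$ checks. Consider the first non-zero sequence of a non-zero codeword. By Lemma \ref{lemma triangular}, each block in its support has rank at least $vg+1$. Hence the distance is at least $\delta$. The redundancy is at most
$$ (\delta-1)\,gm\sum_v\frac1{vg+1}\leq(\delta-1)\big(s+m+m(1+\ln m)\big).\qedhere $$
\end{proof}

For $m\geq2$ and $3\leq\delta\leq\sqrt\ell$, the bound (\ref{eq sphere}) has order $\delta(m+s)$. Corollary \ref{cor all} is therefore optimal up to a factor $O(\log\log\ell)$, uniformly in $q$, $m$ and $\delta$.

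\subsection{Decoding Multilevel Codes}

We will use the following form of a standard rank identity \cite{marsaglia}.

\begin{lemma}\label{lemma completion}
Let $T=\left(\begin{smallmatrix}P&X\\A&B\end{smallmatrix}\right)$ be a block matrix over $K$, and put
$$ \alpha=\rk\left(\begin{smallmatrix}P\\A\end{smallmatrix}\right)-\rk(A),\qquad\beta=\rk(A\ B)-\rk(A). $$
From $P$, $A$ and $B$, one can compute a matrix $X_0$, a space $\mathcal U$ of columns of dimension $\alpha$, and a space $\mathcal V$ of rows of dimension $\beta$, such that for every $X$,
$$ \rk(T)=\rk(A)+\alpha+\beta+\tau(X). $$
Here $\tau(X)$ is the least rank of $X-X_0-X'-X''$, where $X'$ has columns in $\mathcal U$ and $X''$ has rows in $\mathcal V$.
\end{lemma}
\begin{proof}
Bring $A$ to the form $\operatorname{diag}(I,0)$, and use $I$ to clear the adjacent parts of $P$ and $B$. Besides $I$, this leaves a matrix $\left(\begin{smallmatrix}P'&X-X_0\\0&B'\end{smallmatrix}\right)$ with $\rk(P')=\alpha$ and $\rk(B')=\beta$. Let $\mathcal U$ be the column space of $P'$ and $\mathcal V$ the row space of $B'$. The rank of this matrix is $\alpha+\beta$ plus the rank of the map that $X-X_0$ induces from $\ker B'$ to the quotient by $\mathcal U$. The latter rank is $\tau(X)$.
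\end{proof}

\begin{theorem}\label{th decoding}
The codes in item 1 of Theorem \ref{th multilevel} can be decoded in polynomial time from any error of sum-rank weight at most $(\delta-1)/2$.
\end{theorem}
\begin{proof}
Let $\mathbf y=\bc+\bv$, with $2\wt(\bv)\leq\delta-1$. We find $\pi_0(\bv),\pi_1(\bv),\ldots$ in turn. Fix $u$ and assume that the earlier components are known. If $\C_u$ is zero, then $\pi_u(\bv)=\pi_u(\mathbf y)$, so assume that it is not.

Fix one block of $\bv$, with associated matrices $M_{r,r'}$. For $a=0,\ldots,u$, let $T_a$ consist of the $M_{r,r'}$ with $0\leq r\leq a\leq r'\leq u$. Its top right block is the unknown $X=M_{0,u}$. All its other blocks have $0\leq r'-r<u$, so they are known. Apply Lemma \ref{lemma completion} to $T_a$, and define, for any value of $X$,
$$ \rho_a(X)=2\tau(X)+\alpha+\beta=\big(\rk(T_a)-\rk(A\ B)\big)+\big(\rk(T_a)-\rk\left(\begin{smallmatrix}P\\A\end{smallmatrix}\right)\big). $$

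We first bound this quantity for the true $X$. Let $R(I,J)$ be the rank of $(M_{r,r'})_{r\in I,\,r'\in J}$. By property 2, we may subtract $a$ from all indices, so the first bracket equals
$$ R([-a,0],[0,u-a])-R([1-a,0],[0,u-a]). $$
The increase in rank caused by new rows can only grow when columns are added. The bracket is therefore at most $R([-a,0],\mathbb Z)-R([1-a,0],\mathbb Z)$. In the same way, the second bracket is at most $R(\mathbb Z,[0,u-a])-R(\mathbb Z,[0,u-a-1])$. Both bounds telescope when summed over $a$. By property 3, $\sum_a\rho_a(X)$ is at most twice the rank of the block.

Define the \textit{score} of a codeword $\mathbf x\in\C_u$ as the sum of $\rho_a$ over all $a$ and all blocks, where $X$ is taken from $\pi_u(\mathbf y)-\mathbf x$. We have shown that $\pi_u(\bc)$ has score at most $\delta-1<(u+1)d_u$. Hence, for some $a$, the sum of $\rho_a$ over the blocks is less than $d_u$. For that $a$, subtracting the matrices $X_0$ from $\pi_u(\mathbf y)$ and applying Lemma \ref{lemma erasures} returns $\pi_u(\bc)$. We try all $u+1$ values of $a$ and keep a codeword of score at most $\delta-1$.

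It remains to see that there is only one such codeword. For two values $X$ and $Y$ in the same block,
$$ \rk(X-Y)\leq\tau(X)+\tau(Y)+\alpha+\beta=\tfrac12\big(\rho_a(X)+\rho_a(Y)\big). $$
Summing over $a$ and over the blocks, two distinct codewords of score at most $\delta-1$ would give $(u+1)d_u\leq\delta-1$, a contradiction.
\end{proof}

\section{Elliptic Sum-Rank BCH Codes}\label{sec elliptic}

Throughout this section, $q=m=2$, $\F=\F_4$ and $\mu=\F_4^*$. Taking $e=2$ in Subsection \ref{subsec components}, we identify a block $c$ with the pair $(a,b)=(\pi_0(c),\pi_1(c))\in\F_4^2$. Its rank is that of $\left(\begin{smallmatrix}a&b\\b^2&a^2\end{smallmatrix}\right)$, which has determinant $a^3+b^3$. As in \cite{cqc}, the rank is $1$ if $a$ and $b$ are both non-zero, and it is $2$ if exactly one of them is non-zero. We refer to \cite{stichtenoth} for divisors, differentials and codes on curves.

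\subsection{The Definition}

Let $Q$ be the least power of $4$ with $\sqrt Q\geq1+3\sqrt{\ell+1}$. Then $Q<128\ell$. Let $\mathcal X$ be the Fermat cubic
$$ x_0^3+x_1^3+x_2^3=0 $$
over $\F_Q$, which is smooth of genus $1$. The group $\Gamma=\mu\times\mu$ acts on it by
$$ (\lambda,\nu)(x_0:x_1:x_2)=(\lambda x_0:\nu x_1:x_2). $$
Let $D_k$ be the divisor formed by the three points with $x_k=0$. The points of $D_0$, $D_1$ and $D_2$ have stabilizers
$$ \Gamma_0=\{(\lambda,1)\},\qquad\Gamma_1=\{(1,\nu)\},\qquad\Gamma_2=\{(\lambda,\lambda)\}, $$
and local parameters $t=x_0/x_2$, $x_1/x_2$ and $x_2/x_0$, respectively. In each case, $\Gamma_k$ multiplies $t$ by a non-trivial character. All other points have trivial stabilizer.

By Hasse's bound, $|\mathcal X(\F_Q)|\geq(\sqrt Q-1)^2\geq9\ell+9$. Choose rational points $P_1,\ldots,P_\ell$ in distinct orbits of size $9$. Let $\mathcal P$ denote the union of these orbits, and also the corresponding divisor.

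Consider the characters $\chi_1(\lambda,\nu)=\lambda\nu$ and $\chi_2(\lambda,\nu)=\lambda\nu^2$, and put $\Psi=\{\chi_1,\chi_1^2,\chi_2,\chi_2^2\}$. The map $(\chi_1,\chi_2):\Gamma\to\mu\times\mu$ is bijective. Both characters are non-trivial on $\Gamma_0$ and on $\Gamma_1$. On $\Gamma_2$, the character $\chi_1$ is non-trivial and $\chi_2$ is trivial.

To a word $\bc=((a_i,b_i))_{i=1}^\ell$ we attach the binary word $B_\bc:\mathcal P\to\F_2$ given by
\begin{equation}\label{eq binary}
B_\bc(\gamma P_i)=a_i\chi_1(\gamma)+a_i^2\chi_1(\gamma)^2+b_i\chi_2(\gamma)+b_i^2\chi_2(\gamma)^2,\qquad\gamma\in\Gamma.
\end{equation}
On $\mu$, the trace $\xi+\xi^2$ takes the value $1$ twice and the value $0$ once. So a block of rank $1$ gives $4$ non-zero entries of $B_\bc$, and a block of rank $2$ gives $6$. Thus $\bc\mapsto B_\bc$ is additive and injective, and its Hamming weight satisfies
\begin{equation}\label{eq four}
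\operatorname{wt}_H(B_\bc)\leq4\wt(\bc).
\end{equation}

\begin{definition}[\textbf{Elliptic Sum-Rank BCH Codes}]
Let $G=g_0D_0+g_1D_1+g_2D_2$, where $g_0\in\{2,3\}$, $g_1=2$ and $g_2\geq0$. We define $\C(G)\subseteq(\F_4^2)^\ell$ as the set of words $\bc$ such that
$$ S_\bc(f):=\sum_{P\in\mathcal P}B_\bc(P)f(P)=0\qquad\textrm{for all }f\in L(2G). $$
We write $g=g_0+g_1+g_2$ and $\kappa(G)=\kappa_0+\kappa_1+\kappa_2$, where
$$ \kappa_0=2g_0-2,\qquad\kappa_1=2,\qquad\kappa_2=g_2+\lfloor(g_2+1)/3\rfloor. $$
\end{definition}

Since $|\Gamma|$ is odd and $\mu\subseteq\F_Q$, every representation of $\Gamma$ over $\F_Q$ is a sum of eigenspaces. Suppose that $f\circ\gamma=\psi(\gamma)f$ for all $\gamma$. By orthogonality of characters, $S_\bc(f)$ equals
\begin{equation}\label{eq checks}
\sum_ia_i^2f(P_i),\qquad\sum_ia_if(P_i),\qquad\sum_ib_i^2f(P_i)\qquad\textrm{or}\qquad\sum_ib_if(P_i)
\end{equation}
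for $\psi=\chi_1$, $\chi_1^2$, $\chi_2$ or $\chi_2^2$, respectively. It vanishes identically if $\psi\notin\Psi$. In particular, $\C(G)$ is $\F_4$-linear.

\subsection{A Lower Bound on the Dimension}

\begin{proposition}\label{prop dimension}
It holds that $r(\C(G))\leq\kappa(G)\log_2Q$.
\end{proposition}
\begin{proof}
For a $\Gamma$-invariant divisor $A$, let $V(A)$ be the sum of the eigenspaces of $L(A)$ with characters in $\Psi$. By (\ref{eq checks}), only the checks in $V(2G)$ matter.

We first show that $\dim V(2G)-\dim V(G)=\kappa(G)$. Pass from $G$ to $2G$ by adding one $D_k$ at a time, and consider the step from $A$ to $A+D_k$ that raises the multiplicity of $D_k$ to $j$. Since $\deg A>0$, the Riemann-Roch theorem shows that $L(A+D_k)/L(A)$ has dimension $3$. It is therefore the full space of coefficients of $t^{-j}$ at the three points of $D_k$. As a representation, it is the sum of the three characters of $\Gamma$ that extend the action of $\Gamma_k$ on $t^{-j}$.

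For $k=0,1$, two of these characters lie in $\Psi$ if $3\nmid j$, and none does if $3\mid j$. For $k=2$, one of them lies in $\Psi$ if $3\nmid j$, and two do if $3\mid j$. There are $\lfloor(g_k+1)/3\rfloor$ multiples of $3$ in the range $g_k<j\leq2g_k$. Summing over this range gives $\kappa_k$, as claimed.

Next, the squares of the elements of $V(G)$ form a subspace of $V(2G)$ of dimension $\dim V(G)$. Since $B_\bc$ is binary, $S_\bc(f^2)=S_\bc(f)^2$. For non-zero $f\in V(2G)$, define
$$ h(f)=\max_{P\in\operatorname{supp}G}\frac{-v_P(f)}{v_P(G)}. $$
This number is positive because $f$ is not constant, and it takes finitely many values. Choose a basis of $V(2G)$ that contains a basis of the subspace of squares and a basis of each subspace $\{h\leq h_0\}\cup\{0\}$. This is possible because the latter subspaces form a chain. Let $U$ be spanned by the $\kappa(G)$ basis elements outside the subspace of squares.

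Every non-zero $f\in V(2G)$ is then of the form $f'+f''^2$, with $f'\in U$, $f''\in V(G)$, and either $f''=0$ or $h(f'')\leq h(f)/2$. By induction on $h(f)$, if $S_\bc$ vanishes on $U$, then it vanishes on $V(2G)$. Hence $\C(G)$ is the kernel of an additive map to $\F_Q^{\kappa(G)}$.
\end{proof}

\subsection{Two Lower Bounds on the Distance}

Let $\Omega(A)$ be the space of differentials with divisor at least $A$. A non-zero differential on $\mathcal X$ has a divisor of degree $0$, so $\Omega(G)=\Omega(2G)=0$. Let $\bc\in\C(G)$. By Goppa duality \cite[Th. 2.2.8]{stichtenoth}, there exists $\omega\in\Omega(2G-\mathcal P)$ with residue $B_\bc(P)$ at each $P\in\mathcal P$. It is unique because $\Omega(2G)=0$.

\begin{proposition}\label{prop first}
It holds that $\dsr(\C(G))\geq\lceil3g/2\rceil$.
\end{proposition}
\begin{proof}
If $\bc\neq0$, then $\omega\neq0$ has $\operatorname{wt}_H(B_\bc)$ simple poles, no other poles, and at least $\deg(2G)=6g$ zeros. By (\ref{eq four}), $4\wt(\bc)\geq6g$.
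\end{proof}

The second bound is stronger for small distances. It is obtained by applying the determinant $a^3+b^3$ to the differential itself.

\begin{proposition}\label{prop second}
It holds that $\dsr(\C(G))\geq\kappa(G)+3$. If $g_2$ is a positive multiple of $3$, then $\dsr(\C(G))\geq\kappa(G)+4$.
\end{proposition}
\begin{proof}
Let $\bc\in\C(G)$ have weight $w>0$. The residue map on $\Omega(2G-\mathcal P)$ is injective and commutes with $\Gamma$. Hence
$$ \omega=\omega_1+\bar\omega_1+\omega_2+\bar\omega_2, $$
where the four summands lie in $\Omega(2G-\mathcal P)$, have characters $\chi_1,\chi_1^2,\chi_2,\chi_2^2$, and have as residues the four terms of (\ref{eq binary}). Consider the quadratic differential
$$ \Delta=\omega_1\bar\omega_1+\omega_2\bar\omega_2. $$
At $\gamma P_i$, the coefficient of its double pole is $a_i^3+b_i^3$, which vanishes if block $i$ has rank $1$. If block $i$ is zero, all four differentials are regular there. So the pole order of $\Delta$ at $\gamma P_i$ is at most the rank of block $i$. Hence $\Delta$ has at most $9w$ poles, counted with multiplicity.

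\textit{Case 1: $\Delta\neq0$.} We count zeros on the divisors $D_k$. Recall that the Cartier operator \cite{serre} acts on local expansions by
$$ \sum_js_jt^j\frac{dt}t\longmapsto\sum_js_{2j}^{1/2}t^j\frac{dt}t. $$
It maps $\omega$ to an element of $\Omega(G-\mathcal P)$ with the same binary residues. Since $\Omega(G)=0$, it fixes $\omega$. Comparing characters, it exchanges $\omega_i$ and $\bar\omega_i$, for $i=1,2$.

Expand the four differentials at a point of $D_k$. In all of them, $s_j=0$ for $j\leq2g_k$. If $g_k\geq1$, this includes $j=g_k+1$, so the Cartier operator shows that $s_{2g_k+2}=0$ in all of them as well. Let $J_k$ be the set of exponents that remain, that is, the integers $j>2g_k$, with $2g_k+2$ removed if $g_k\geq1$. Let $j_0$, $j_1$ and $j_2$ be the least elements of $J_k$ congruent to $0$, $1$ and $2$ modulo $3$.

If $\chi_i$ is non-trivial on $\Gamma_k$, then one of $\omega_i,\bar\omega_i$ involves only exponents $j\equiv1$, and the other only exponents $j\equiv2$, modulo $3$. Their product then has order at least $j_1+j_2-2$. If $\chi_i$ is trivial on $\Gamma_k$, both involve only multiples of $3$, and the product has order at least $2j_0-2$. The values are as follows.
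$$
\begin{array}{l|cccc}
 & g_k=0 & g_k\equiv0,\ g_k>0 & g_k\equiv1 & g_k\equiv2\\ \hline
j_1+j_2-2 & 1 & 4g_k+4 & 4g_k+6 & 4g_k+2\\
2j_0-2 & 4 & 4g_k+4 & 4g_k & 4g_k+8
\end{array}
$$
For $k=0,1$, only the first row occurs. It gives order at least $10$ if $g_k=2$ and at least $16$ if $g_k=3$. In both cases, this is $3\kappa_k+4$. For $k=2$, the minimum of the two rows is $3\kappa_2+4$ if $g_2$ is a positive multiple of $3$, and it is $3\kappa_2+1$ otherwise.

Each $D_k$ has three points. So $\Delta$ has at least $9(\kappa(G)+3)$ zeros, and at least $9(\kappa(G)+4)$ if $g_2$ is a positive multiple of $3$. Its divisor has degree $0$, and the result follows.

\textit{Case 2: $\Delta=0$.} Now $a_i^3=b_i^3$ for all $i$, so $\bc$ has exactly $w$ non-zero blocks, all of rank $1$. Let $\mathcal S$ be the sum of the $9w$ points in their orbits. Each of the four differentials lies in $\Omega(2G-\mathcal S)$ and has a residue in $\mu$ at every point of $\mathcal S$. The functions
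$$ f_1=\omega_1/\omega_2\qquad\textrm{and}\qquad f_2=\omega_1/\bar\omega_2 $$
have the non-trivial characters $\chi_1\chi_2^2$ and $\chi_1\chi_2$, so they are not constant. They map the $9w$ points of $\mathcal S$ into $\mu$, which has three elements. Hence each has degree at least $3w$.

Since $\Delta=0$, we have
$$ (\omega_1,\omega_2,\bar\omega_2,\bar\omega_1)=(f_1f_2,f_2,f_1,1)\,\bar\omega_1. $$
Taking the minimum of the four valuations at each point gives
$$ \operatorname{div}(\bar\omega_1)-(f_1)_\infty-(f_2)_\infty\geq2G-\mathcal S. $$
Taking degrees gives $-6w\geq6g-9w$, that is, $w\geq2g$. Finally,
$$ 2g=2g_0+4+2g_2\geq2g_0+4+\kappa_2=\kappa(G)+4.\qedhere $$
\end{proof}

\subsection{Codes with Prescribed Distance}

For $\delta\geq7$, let $\varepsilon(\delta)=1$ if $\delta$ is even and at least $12$, and let $\varepsilon(\delta)=0$ otherwise. Define
$$ \kappa(\delta)=\min\left\{\delta-3-\varepsilon(\delta),\ \left\lfloor\frac43\left\lceil\frac{2\delta-1}3\right\rceil\right\rfloor-1\right\}. $$
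The second term is at most $(8\delta-5)/9$.

\begin{theorem}\label{th elliptic}
For all $\delta\geq7$ and $\ell\geq1$, there is an explicit $\F_4$-linear code $\C\subseteq(\F_4^2)^\ell$ with
$$ \dsr(\C)\geq\delta\qquad\textrm{and}\qquad r(\C)\leq\kappa(\delta)(\log_2\ell+7). $$
\end{theorem}
\begin{proof}
By Proposition \ref{prop dimension} and the inequality $Q<128\ell$, it suffices to choose $G$ suitably.

For $g_0=2$ and $g_2=3j$, $3j+1$ or $3j+2$, we get $\kappa(G)=4j+4$, $4j+5$ or $4j+7$, respectively. For $g_0=3$ and $g_2=3j$, we get $\kappa(G)=4j+6$. Thus every integer at least $4$ is a value of $\kappa(G)$. Moreover, every even integer at least $8$ is obtained with $g_2$ a positive multiple of $3$. Proposition \ref{prop second} now gives the first term of the minimum.

For the second term, take $g=\lceil(2\delta-1)/3\rceil$, $g_0=2$ and $g_2=g-4$. Then $\kappa(G)=\lfloor4g/3\rfloor-1$, and Proposition \ref{prop first} gives distance at least $\lceil3g/2\rceil\geq\delta$.
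\end{proof}

For $\delta\geq28$, we have $(8\delta-5)/9<15(\delta-2)/16\leq\delta-3$. Together with Table \ref{table elliptic}, this proves the comparisons with (\ref{eq known}) made in Subsection \ref{subsec main}.

\begin{example}
Take $G=2D_0+2D_1$, and write $P_i=(y_i:z_i:1)$. The space $U$ in the proof of Proposition \ref{prop dimension} may be spanned by $1/(yz)$, $y/z^2$, $y/z$ and $z/y$. Hence the four checks
$$ \sum_i\frac{a_i}{y_iz_i}=\sum_i\frac{a_i^2y_i}{z_i^2}=\sum_i\frac{b_i^2y_i}{z_i}=\sum_i\frac{b_iz_i}{y_i}=0 $$
over $\F_Q$ define a code of minimum sum-rank distance at least $7$. Its coefficient is $4$, against $8$ in (\ref{eq source}).
\end{example}

We now show that no sharper bound for CSC codes could give these parameters. For $q=m=2$, a CSC code \cite[Def. 4]{srbch} is $\F_4$-linear. It is also invariant under the map that replaces every block $(c_0,c_1)$, in the original coordinates, by $(\sigma(c_1),\sigma(c_0))$, where $\sigma$ is a fixed automorphism of $\F_4$.

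\begin{proposition}\label{prop csc}
If $\C\subseteq(\F_4^2)^\ell$ is a CSC code with $\dsr(\C)\geq2t+1$ and $t\leq\ell$, then $r(\C)\geq2\log_2\binom\ell t$. Hence every family of CSC codes of distance $\delta$ has coefficient at least $\delta-2$.
\end{proposition}
\begin{proof}
Let $\C'\subseteq\F_4^\ell$ consist of the words $(u_i)$ such that $((u_i,u_i))\in\C$. Its Hamming distance is at least $2t+1$. Codimensions below are over $\F_4$, so that $r(\C)=2\operatorname{codim}(\C)$.

If $\sigma$ is not the identity, then $\C'$ is stable under conjugation, so it is spanned by a binary code of the same dimension. The binary Hamming bound gives $\operatorname{codim}(\C)\geq\operatorname{codim}(\C')\geq\log_2\binom\ell t$.

If $\sigma$ is the identity, then the map that sends each block to $c_0+c_1$ takes $\C$ into $\C'$, and its kernel is isomorphic to $\C'$. The quaternary Hamming bound gives $\operatorname{codim}(\C)\geq2\operatorname{codim}(\C')\geq2\log_4\binom\ell t$.
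\end{proof}

\subsection{Decoding Elliptic Codes}

The code $\C(G)$ can be decoded in polynomial time up to half the distance in Proposition \ref{prop first}. Indeed, let $\mathbf y=\bc+\bv$ with $2\wt(\bv)<3g/2$. Then $B_{\mathbf y}=B_\bc+B_\bv$, and $2\operatorname{wt}_H(B_\bv)<6g$ by (\ref{eq four}). The word $B_\bc$ lies in the Goppa code $C_\Omega(\mathcal P,2G)$, whose designed distance is $6g$. Majority coset decoding \cite{duursma} corrects up to half the designed distance, given a rational point outside $\mathcal P$, and the points of $D_0$ are such points. It returns $B_\bc$, which determines $\bc$.

\section{Conclusion and Open Problems}\label{sec conclusion}

We have replaced the factor $s$ in the redundancy of sum-rank BCH codes by $1+\ln s$ when $s$ divides $m$, keeping linearity over $\F_{q^m}$ and efficient decoding. For binary $2\times2$ matrices, we have lowered the best known growth of the redundancy coefficient from $15\delta/16$ to $8\delta/9$. The following questions remain open.

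1) The sphere-packing coefficient for binary $2\times2$ matrices is $\lfloor(\delta-1)/2\rfloor$, and we do not reach it. Restricting to one column shows that doing so would also attain the Hamming bound on the coefficient of quaternary codes of distance $\delta$.

2) We do not know how to remove the factor $\ln\min\{m,s\}$ from Corollary \ref{cor all}. Codes of redundancy $O(\delta(m+s))$ exist by the Gilbert-Varshamov argument, which is not constructive. That argument beats our explicit codes in much of the range $s\geq4$.

3) For fixed $(q,m)\neq(2,2)$ and $\ell\to\infty$, our codes do not improve on Hamming-metric codes over $\F_{q^{m^2}}$. For $q=m=2$, the gain over those codes is asymptotic, and we claim no records at the short lengths tabulated in \cite{srbch}.

4) It would be useful to have an algebraic decoder up to half the distance in Proposition \ref{prop second}.

\appendices
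\section{Tables}\label{app tables}

Table \ref{table multilevel} lists codimensions over $\F_{q^m}$ for $\ell=q^s-1$. Table \ref{table elliptic} lists redundancy coefficients for binary $2\times2$ matrices. In the latter, bold entries are smaller than both numbers in (\ref{eq known}).

\begin{table}[h]
\caption{Codimension over $\F_{q^m}$ for prescribed distance $\delta$.}\label{table multilevel}
\centering
\begin{tabular}{c|c|c|c|c||c|c|c|c}
\hline
$q$&$m$&$s$&$\ell$&$\delta$&From (\ref{eq source})&\cite{chen}, MDS components&Theorem \ref{th multilevel}&Singleton bound\\
\hline\hline
2&6&3&7&7&18&14&\textbf{11}&6\\
2&8&4&15&9&32&20&\textbf{16}&8\\
2&16&4&15&13&48&35&\textbf{25}&12\\
2&32&8&255&33&256&119&\textbf{85}&32\\
4&8&2&15&9&16&20&\textbf{12}&8\\
16&16&2&255&17&32&50&\textbf{24}&16\\
\hline
\end{tabular}
\end{table}

\begin{table}[h]
\caption{Redundancy coefficients for $q=m=2$.}\label{table elliptic}
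\centering
\setlength{\tabcolsep}{3pt}
\begin{tabular}{l||*{23}{c}}
\hline
$\delta$&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24&25&26&27&50&100\\
\hline\hline
From (\ref{eq source})&8&10&12&12&14&16&18&18&20&22&24&24&26&28&30&30&32&34&36&36&38&72&148\\
\cite{chen}, BCH components&6&7&9&9&10&11&13&13&15&16&18&18&19&20&22&22&24&25&27&27&28&54&110\\
BCH over $\F_{16}$&5&6&7&8&9&10&11&12&13&14&15&15&16&17&18&19&20&21&22&23&24&45&92\\
\cite{yekhanin}, nonlinear&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21&22&23&24&47&97\\
\hline
Theorem \ref{th elliptic}&4&5&6&7&8&\textbf{8}&10&\textbf{10}&12&\textbf{12}&\textbf{13}&\textbf{14}&16&\textbf{16}&\textbf{17}&\textbf{18}&\textbf{19}&\textbf{20}&\textbf{21}&\textbf{21}&\textbf{23}&\textbf{43}&\textbf{88}\\
\hline
Sphere packing&3&3&4&4&5&5&6&6&7&7&8&8&9&9&10&10&11&11&12&12&13&24&49\\
\hline
\end{tabular}
\end{table}

\end{document}
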